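\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{paralist}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\size}[1]{{\left|#1\right|}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\phi}{\varphi}
\renewcommand{\min}{{\textstyle\mathop{\mathrm{min}}}}

\title{Short proofs that minimal programs cannot be approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A program is minimal if no smaller program computes the same function.
Teutsch and Zimand constructed a Kolmogorov numbering in which any computable
list containing the minimal equivalent of a program~$e$ has size $\Omega(e)$
infinitely often, and Vereshchagin extended this to all Kolmogorov numberings.
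We prove the extended theorem in a few lines, with no game and no construction
by stages: a hard instance is read off from the slowest halting program below
a given bound. We also give a short proof that no algorithm can correctly
label one out of $k$ indices as minimal or non-minimal in a numbering with the
Kolmogorov property, and direct proofs of the other two list-size bounds of
Teutsch and Zimand. All arguments are self-contained, and none uses Kolmogorov
complexity.
\end{abstract}

\section{Shorter proofs about shortest programs}

No algorithm turns every program into its shortest equivalent. Teutsch and
Zimand~\cite{TZ14} studied two more modest goals: producing a few candidates
for the shortest equivalent, and guessing correctly for at least one of $k$
given programs whether it is shortest. They found obstacles to both. The
purpose of this paper is to reach their conclusions by simpler means.

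A \emph{numbering} is a sequence $\phi_0,\phi_1,\dotsc$ of partial functions
on $\N$ such that $(e,x)\mapsto\phi_e(x)$ is partial computable.

\begin{definition}
Let $\phi$ be a numbering.
\begin{enumerate}[\scshape (i)]
\item $\min_\phi(e)$ is the least $j$ with $\phi_j=\phi_e$, and
$\MIN_\phi=\{e\colon \min_\phi(e)=e\}$.
\item A \emph{list approximator} for $\min_\phi$ is a total computable
function $f$ from indices to finite sets such that $\min_\phi(e)\in f(e)$ for
all~$e$.
\item A set $M\subseteq\N$ is \emph{$(1,k)$-recursive} if there is a total
computable $F\colon\N^k\to\{0,1\}^k$ such that $F(x_1,\dotsc,x_k)$ always
agrees with $(\chi_M(x_1),\dotsc,\chi_M(x_k))$ in at least one position.
\end{enumerate}
\end{definition}

\paragraph{Numberings.}
We use three conditions from~\cite{TZ14}, in order of increasing strength.
A numbering $\phi$ is \emph{computably bounded} if for every numbering $\psi$
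there is a computable $h$ such that each $\psi_q$ has a $\phi$-index at most
$h(q)$. It has the \emph{Kolmogorov property} if one can always take
$h(q)=c(q+1)$ for a constant $c$ depending on~$\psi$. It is a \emph{Kolmogorov
numbering} if, in addition, such an index can be computed: there is a total
computable \emph{translator} $\tau$ with $\phi_{\tau(q)}=\psi_q$ and
$\tau(q)\le c(q+1)$.

\paragraph{Results and roadmap.}
The main results of~\cite{TZ14} are three lower bounds on a list
approximator~$f$ (Theorems~20, 22 and~23 there). We prove them in
Section~\ref{s:minf}.
\begin{itemize}
\item If $\phi$ is computably bounded, then $\size{f(e)}$ is unbounded
(Theorem~\ref{t:const}).
\item If $\phi$ has the Kolmogorov property, then
$\size{f(e)}=\Omega(\log^2 e)$ for infinitely many $e$ (Theorem~\ref{t:quad}).
\item If $\phi$ is a Kolmogorov numbering, then $\size{f(e)}=\Omega(e)$ for
infinitely many $e$ (Theorem~\ref{t:lin}).
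\end{itemize}

The third bound is our principal concern. Its proof needs only
Lemma~\ref{l:basic}\,\textsc{(i)} and can be read first. Teutsch and Zimand
obtained the bound for one specially built numbering, using a density-boosting
lemma, total conditional complexity, and a game played with advice.
The closest earlier work, and the simplest earlier proof we know, is due to
Vereshchagin~\cite{Ver14}, who proved it for all Kolmogorov numberings.
He builds a machine in stages, replaces his witness whenever a short program
on its list catches up with it, and checks that the witnesses do not run out.
He then transfers the result from one machine to all standard machines, and
from machines to numberings of functions. We keep his diagonal step, which is
to output a small number that no program on the list has yet produced. Our
observation is that this step need only be taken once, at the moment when the
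slowest small program halts. The stages and the counting of witnesses
disappear, and since we work directly in the given numbering, so do both
transfers.

For the second bound, \cite{TZ14} invokes a theorem of Bauwens, Makhlin,
Vereshchagin and Zimand~\cite{BMVZ13}, which is proved by way of graphs with
on-line matching. We follow their plan of finding, at one of many scales, too
many objects whose lists hold too few short programs, but we carry it out by a
direct pigeonhole argument. The first bound already has a short proof
in~\cite{TZ14}, and we include a variant for completeness.

Section~\ref{s:minset} treats the result behind the title of~\cite{TZ14}
(Theorem~17 there), a partial answer to a question of Schaefer~\cite{Sch98}.
\begin{itemize}
\item If $\phi$ has the Kolmogorov property, then $\MIN_\phi$ is not
$(1,k)$-recursive for any~$k$ (Theorem~\ref{t:onek}).
\end{itemize}
The original proof raises the density of minimal indices close to~$1$ and then
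applies a tournament argument, the Champions Lemma. We need neither step,
because a random sample works at any positive density. The tools are standard:
the counting bound for $(1,k)$-recursive sets is familiar from frequency
computation (see~\cite{BKS95}), and the sample is a crude $\epsilon$-net in the
sense of Haussler and Welzl~\cite{HW87}.

\paragraph{Notation and prerequisites.}
Intervals consist of integers, $\size{E}$ is the cardinality of $E$, and
$\chi_E$ is its characteristic function. Logarithms are binary. Finite sets,
also called lists, are identified with their canonical codes, so to compute a
finite set is to print all its elements and halt. The only outside fact we use
is the undecidability of the halting problem.

\section{Proof techniques}

\subsection{Functions with small indices}

The Kolmogorov property gives small indices to small constants, and also to
the members of any sparse computable collection of programs.

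\begin{lemma}\label{l:basic}
Let $\phi$ have the Kolmogorov property.
\begin{enumerate}[\scshape (i)]
\item There is a positive integer $a$ such that, for every $x$, the constant
function with value $x$ has a $\phi$-index below $a(x+1)$.
\item For every computable sequence of finite sets $E_1,E_2,\dotsc$ there is a
positive integer $b$ such that
$\min_\phi(e)<b\,(\size{E_1}+\dotsb+\size{E_n})$ for all $n$ and all
$e\in E_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \textsc{(i)}, apply the Kolmogorov property to $\psi_x(y)=x$. For
\textsc{(ii)}, write out the elements of $E_1$, then those of $E_2$, and so on,
as $e_0,e_1,\dotsc$, and apply it to $\psi_q=\phi_{e_q}$. (If there is no
$e_q$, then $\psi_q$ is nowhere defined.)
\end{proof}

\subsection{Families with forbidden patterns}

A family $\mathcal F$ of sets \emph{shatters} $X$ if every subset of $X$ equals
$S\cap X$ for some $S\in\mathcal F$. We recall a weak form of the Sauer--Shelah
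lemma~\cite{Sau72,She72}, together with its usual proof.

\begin{lemma}\label{l:sauer}
If a family $\mathcal F$ of subsets of an $m$-element set $I$ shatters no
$k$-element set, then $\size{\mathcal F}\le(m+1)^k$.
\end{lemma}

\begin{proof}
If $k=0$ then $\mathcal F$ is empty, and if $m=0$ then $\size{\mathcal F}\le1$.
Otherwise fix $z\in I$ and consider two families on $I\setminus\{z\}$:
\[
\mathcal F'=\{S\setminus\{z\}\colon S\in\mathcal F\},\qquad
\mathcal F''=\{S\in\mathcal F\colon z\notin S,\ S\cup\{z\}\in\mathcal F\}.
\]
The first shatters no $k$-element set, and the second no $(k-1)$-element set.
By induction on $m$,
$\size{\mathcal F}=\size{\mathcal F'}+\size{\mathcal F''}
\le m^k+m^{k-1}\le(m+1)^k$.
\end{proof}

\section{Labeling algorithms for $\MIN_\phi$}\label{s:minset}

A labeling algorithm would leave so few possibilities for $\MIN_\phi$ that one
small set could meet them all.

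\begin{theorem}\label{t:onek}
If $\phi$ has the Kolmogorov property, then $\MIN_\phi$ is not
$(1,k)$-recursive for any $k$.
\end{theorem}

\begin{proof}
Suppose $F$ witnesses that $\MIN_\phi$ is $(1,k)$-recursive. Take $a$ from
Lemma~\ref{l:basic}\,\textsc{(i)} and let $I_n=[2^n,a2^{n+1})$. Call
$S\subseteq I_n$ a \emph{candidate} if $\size{S}\ge2^n$ and, on every
$k$-tuple from $I_n$, $\chi_S$ agrees with $F$ in at least one position. The
constants $x<2^{n+1}$ have distinct minimal indices below $a2^{n+1}$, and at
least $2^n$ of these lie in $I_n$. So $\MIN_\phi\cap I_n$ is a candidate.

The candidates shatter no $k$-element set, since none of them shows the
pattern opposite to the one given by $F$. By Lemma~\ref{l:sauer} there are at
most $(a2^{n+1})^k$ candidates. Choose $n^2$ points of $I_n$ uniformly and
independently. The probability that some candidate contains none of them is at
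most
\[
(a2^{n+1})^k\left(1-\frac1{2a}\right)^{n^2},
\]
which is less than $1$ for all $n$ from some $n_0$ on. For these $n$,
exhaustive search finds a set $E_n\subseteq I_n$ of size at most $n^2$ that
meets every candidate. Put $E_n=\emptyset$ for $n<n_0$.

For every $n\ge n_0$, the set $E_n$ contains a minimal index $e$, and
Lemma~\ref{l:basic}\,\textsc{(ii)} gives $2^n\le e=\min_\phi(e)<bn^3$. This is
false for large~$n$.
\end{proof}

\section{List approximators for $\min_\phi$}\label{s:minf}

We take the three bounds in increasing order. Their proofs are independent of
one another.

\begin{theorem}\label{t:const}
If $\phi$ is computably bounded and $f$ is a list approximator for
$\min_\phi$, then $\size{f(e)}$ is unbounded.
\end{theorem}

\begin{proof}
Suppose the lists have bounded size. For each $n$, search for an index $e_n$
with $\phi_{e_n}(0)=n$. Let $S$ be a largest set (possibly empty) that is
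contained in $f(e_n)$ for infinitely many $n$, and let
\[
A=\{n\colon S\subseteq f(e_n)\text{ and }\min_\phi(e_n)\notin S\}.
\]
The second condition excludes at most $\size{S}$ values of $n$, so $A$ is
infinite and computable. By the choice of $S$, each $j\notin S$ lies in
$f(e_n)$ for only finitely many $n\in A$. Given $t$, we can therefore find
$n\in A$ with $f(e_n)\cap[0,t]\subseteq S$. Setting $g(t)=e_n$ gives a
computable $g$ with $\min_\phi(g(t))>t$.

Let $\psi_q=\phi_{g(t)}$ if the $q$-th Turing machine halts on empty input
after exactly $t$ steps, and let $\psi_q$ be nowhere defined if it never halts.
If $h$ is the computable bound for $\psi$, then any such halting time satisfies
$t<\min_\phi(g(t))\le h(q)$. This decides the halting problem.
\end{proof}

\begin{theorem}\label{t:quad}
If $\phi$ has the Kolmogorov property and $f$ is a list approximator for
$\min_\phi$, then there is $\delta>0$ such that $\size{f(e)}\ge\delta\log^2e$
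for infinitely many~$e$.
\end{theorem}

\begin{proof}
Suppose that $\size{f(e)}=o(\log^2e)$. Call a finite set $E$
\emph{$c$-crowded} if the values $\phi_e(0)$ for $e\in E$ are defined and
distinct, and $\bigcup_{e\in E}f(e)$ has fewer than $\size{E}$ elements below
$c\size{E}$. We first show that for every integer $c\ge1$ there are arbitrarily
large $c$-crowded sets.

Let $r=2c$, let $n$ be large, and let $P$ be the set of minimal indices of the
constants $x<r^{3n}$. These indices are below $ar^{3n}$ by
Lemma~\ref{l:basic}\,\textsc{(i)}, so their lists all have size at most $nd$
for some positive integer $d=o(n)$. Consider the $n$ disjoint \emph{windows}
$[r^i,r^{i+1})$ with $n\le i<2n$. Cut window $i$ into $2rd$ \emph{cells}, each
of size at most $\lceil r^i/(2d)\rceil<r^i/d$. For each $e\in P$ choose a
window in which $f(e)$ has at most $d$ elements. The \emph{type} of $e$
consists of this window and the set of its cells that $f(e)$ meets.

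There are at most $n2^{2rd}\le r^n$ types, so some $r^{2n}$ members of $P$
share a type, say with window $i$. Let $E$ consist of $2r^i$ of them. Below
$c\size{E}=r^{i+1}$, their lists lie in the union of $[0,r^i)$ and at most $d$
cells, which has fewer than $2r^i$ elements. Thus $E$ is $c$-crowded.

Being $c$-crowded is a computably enumerable property of $(c,E)$. Hence we can
compute sets $E_1,E_2,\dotsc$ such that $E_c$ is $c$-crowded and
$\size{E_c}\ge\size{E_1}+\dotsb+\size{E_{c-1}}$. By
Lemma~\ref{l:basic}\,\textsc{(ii)}, the $\size{E_c}$ distinct numbers
$\min_\phi(e)$ with $e\in E_c$ are below $2b\size{E_c}$. They all belong to
$\bigcup_{e\in E_c}f(e)$, which is impossible for $c=2b$.
\end{proof}

We come to the main theorem. Its first assertion holds for arbitrary computable
lists.

\begin{theorem}\label{t:lin}
Let $\phi$ be a Kolmogorov numbering and let $f$ be a total computable function
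from indices to finite sets. There is an integer $c$ such that, for every
sufficiently large $N$, some index $e\le cN$ satisfies
\begin{enumerate}[\scshape (i)]
\item $\min_\phi(e)<c\,(\size{f(e)}+1)$, and
\item no $j\in f(e)$ with $j\le N$ computes $\phi_e$.
\end{enumerate}
In particular, if $f$ is a list approximator for $\min_\phi$, then
$\size{f(e)}>e/c^2-1$ for infinitely many~$e$.
\end{theorem}

\begin{proof}
Let $T(j)\le\infty$ be the running time of $\phi_j(0)$ under a fixed algorithm
for~$\phi$. Define a numbering $\psi$, with $\psi_0$ nowhere defined, as
follows. For $q=2^i(2p+1)$, the program $\psi_q$ ignores its input, waits for
$\phi_p(0)$ and $\phi_i(q)$ to halt, reads $\phi_i(q)$ as a list $D$, and
outputs the least number outside
\[
\{\phi_j(0)\colon j\in D\text{ and }T(j)\le T(p)\}.
\]
Let $\tau$ be a translator from $\psi$ to $\phi$. Now that $\tau$ is fixed, let
$i$ be a $\phi$-index of the total computable function $q\mapsto f(\tau(q))$.

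Given a large $N$, choose $p\le N$ with the largest finite value of $T(p)$. Put
$q=2^i(2p+1)$ and $e=\tau(q)$. Then $e=O(N)$, and the list used by $\psi_q$ is
$D=f(e)$. So $\phi_e=\psi_q$ is a constant function with value
$x\le\size{f(e)}$, and Lemma~\ref{l:basic}\,\textsc{(i)} gives \textsc{(i)}.
If $j\in f(e)$, $j\le N$ and $\phi_j(0)$ halts, then $T(j)\le T(p)$, and so
$\phi_j(0)\ne x$. This gives \textsc{(ii)}.

Finally, if $\min_\phi(e)\in f(e)$, then
\[
e/c\le N<\min_\phi(e)<c\,(\size{f(e)}+1).
\]
Since $e\ge\min_\phi(e)>N$, infinitely many $e$ arise in this way.
\end{proof}

\begin{remark}
Choosing $i$ after $\tau$ is the self-reference device behind Kleene's
recursion theorem. Using the slowest program as a clock for all the others is
the classical busy beaver idea~\cite{Rad62}. It fits here because the clock is
itself a number $p\le N$, so carrying it costs only a constant factor in the
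index.
\end{remark}

\begin{remark}
Theorem~\ref{t:lin} also yields Vereshchagin's bound for nearly minimal
programs~\cite{Ver14}. Suppose that every $f(e)$ contains an index $j$ of
$\phi_e$ with $\log(j+1)\le\log(\min_\phi(e)+1)+\epsilon(e)$, where $\epsilon$
is an arbitrary function. Apply the theorem to $e\mapsto f(e)\cup\{e\}$. By
\textsc{(ii)}, both $e$ and $j$ exceed $N$, and so by \textsc{(i)},
$e/c\le N<2^{\epsilon(e)}c\,(\size{f(e)}+2)$. Hence
$\size{f(e)}>2^{-\epsilon(e)}e/c^2-2$ for infinitely many~$e$.
\end{remark}

\end{document}
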